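\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Pp}{\mathrm{P}^\perp}
\newcommand{\hs}{\hat\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfv}{\mathsf v}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
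\DeclareMathOperator{\Ent}{Ent}

\title{Sharp Conditions for the Harmonic Map Heat Flow Limit\\ of Metropolis-Hastings Spin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the Metropolis-Hastings (M-H) algorithm for a periodic chain of $N$ unit spins, started from a smooth deterministic configuration, follows the harmonic map heat flow. Let $\beta\ge1$ be the inverse temperature and $h$ the time assigned to one step. Convergence holds, uniformly in space and time, if and only if $\beta\to\infty$, $N^3h\to0$ and $\beta h\to0$. The earlier result of Gao, Kirkpatrick, Marzuola, Mattingly and Newhall required $\beta=N^\gamma$ with $\gamma>13$, and let $h\to0$ before $N\to\infty$. We also find the limit when $N^3h$ or $\beta h$ is of order one. It is the harmonic map heat flow slowed down by an explicit, in general nonlocal, factor. In dimension $d\ge2$ the same results hold with $N^{d+2}$ in place of $N^3$, provided $\beta\ge N^\gamma$ for some $\gamma>d$.
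\end{abstract}

\tableofcontents

\section{Introduction}

The Metropolis-Hastings (M-H) algorithm is designed to sample a Gibbs distribution, but its trajectories are also used as a model of relaxation. With small proposals and at low temperature they should follow the gradient flow of the energy. For a system with many degrees of freedom, the question is how small the proposals and how low the temperature must be.

Diffusion limits of the algorithm in equilibrium were found in \cite{RGG} for product measures, in \cite{BR} for lattice Gibbs measures, and in \cite{MPS} for measures with a density with respect to a Gaussian. Out of equilibrium, product measures were treated in \cite{JLM}. Perturbations of Gaussian measures were treated in \cite{KOS,PST}, with proposals preconditioned by the Gaussian covariance. Optimal scaling on a single high dimensional sphere is studied in \cite{SG}.

We consider spins $\sigma_i\in\Sp^m$, $m\ge1$, on a periodic $d$-dimensional lattice of spacing $1/N$. The cases $m=1$ and $m=2$ are the XY and classical Heisenberg models. The Hamiltonian and the Gibbs distribution are
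\begin{equation}\label{eq:H}
H(\sigma)=N^{2-d}\sum_{\langle i,j\rangle}|\sigma_i-\sigma_j|^2,\qquad \rho(d\sigma)\propto e^{-\beta H(\sigma)}d\sigma .
\end{equation}
The continuum gradient flow is the harmonic map heat flow \cite{LW},
\begin{equation}\label{eq:pde}
\partial_tu=\Delta u+|\nabla u|^2u,\qquad u(0)=u_0:\mathbb T^d\to\Sp^m .
\end{equation}

Gao, Kirkpatrick, Marzuola, Mattingly and Newhall \cite{GKMMN} connected the algorithm to \eqref{eq:pde} for $d=1$ through two successive limits. For fixed $N$ and $\beta$, the chain converges to a Langevin system as its time step $h$ tends to zero. That system converges in mean square to \eqref{eq:pde}, uniformly in time, if $\beta=N^\gamma$ with $\gamma>13$ (Theorems 2.1 and 2.2 and Remark 2.4 there). Their simulations showed convergence already for $\beta=N^{3/2}$ and $h=N^{-4}$, and they asked for better scalings. The sequel \cite{GMMN} concerns spatially correlated proposals. The relaxation time of the Langevin system is studied in \cite{COS}.

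We give necessary and sufficient conditions. For $d=1$, $\beta=N^\gamma$ with $\gamma\ge0$, and $h=N^{-p}$, they read
\[
\gamma>0,\qquad p>\max(3,\gamma).
\]
More generally $\beta$ may diverge arbitrarily slowly. We also identify the limit on the boundary $p=\max(3,\gamma)$.

The main challenge is that thermal fluctuations carry energy of order $N^d/\beta$. This may diverge, and then the nonlinearity in \eqref{eq:pde} is not controlled by an energy estimate. The entropy method \cite{GPV} would transfer equilibrium estimates to the chain if its relative entropy were $O(\beta)$, but a deterministic initial condition is far from that. We show that the entropy falls to this level during an initial layer in which the profile does not move. The proof is an induction on scales. Closeness to $u_0$ gives entropy decay through a logarithmic Sobolev inequality, and the entropy bound keeps the chain close to $u_0$ at the next scale.

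Several tools are borrowed. The functions $\sfa,\sfb$ below appear in \cite{JLM,KOS}. Testing the equation against rotations goes back to work on weak solutions \cite{Chen}. The forward-backward martingale decomposition is due to Lyons and Zheng \cite{LZ}. Our logarithmic Sobolev inequality combines a discrete form of the martingale method of \cite{CHL} with Gross's idea of opening a loop into a path \cite{Gross}. Its use to bound $L^2$ norms is in the spirit of the spectral profile bounds of \cite{ALPW}.

Section \ref{sec:results} states the results, and Section \ref{sec:step} analyzes one step of the chain. Convergence is proved at very low temperature in Section \ref{sec:cold} and in the remaining range in Section \ref{sec:warm}. Necessity is proved in Section \ref{sec:nec}. The appendices contain the estimates on the Gibbs distribution and on the limiting speed.

\section{Main Results}\label{sec:results}

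We identify the site $i\in(\mathbb Z/N\mathbb Z)^d$ with $i/N\in\mathbb T^d$, and functions on $\mathbb T^d$ with their restrictions to the lattice. For lattice fields, $\ip fg=N^{-d}\sum_if_i\cdot g_i$ and $\|f\|^2=\ip ff$, while $\nabla$ and $\Delta$ denote the forward difference quotient and the discrete Laplacian. Thus $H=\|\nabla\sigma\|^2$. With $\Pp_y$ the projection onto the tangent plane at $y\in\Sp^m$, put
\[
\tau(\sigma)=\Pp_\sigma\Delta\sigma=\Delta\sigma+e(\sigma)\sigma,\qquad e_i(\sigma)=\frac{N^2}2\sum_{j\sim i}|\sigma_j-\sigma_i|^2 .
\]
Throughout, $u$ is a smooth solution of \eqref{eq:pde} on $[0,T]$. The parameters depend on $N$, and we assume that
\begin{equation}\label{eq:standing}
d=1\text{ and }\beta\ge1,\qquad\text{or}\qquad d\ge2\text{ and }\beta\ge N^\gamma\text{ for some }\gamma>d .
\end{equation}

\subsection{Metropolis-Hastings step.}
We use the chain of \cite{GKMMN} with its normalized proposal. Start from $\sigma^0=u_0$. Given $\sigma^k=\sigma$, draw independent standard Gaussian vectors $\nu_i$ in the tangent planes at $\sigma_i$, and propose
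\[
\tilde\sigma_i=\frac{\sigma_i+\ep\nu_i}{|\sigma_i+\ep\nu_i|}\qquad\text{for all }i .
\]
Set $\sigma^{k+1}=\tilde\sigma$ with probability $\alpha=1\wedge e^{-X}$, where $X=\beta(H(\tilde\sigma)-H(\sigma))$. Otherwise set $\sigma^{k+1}=\sigma$. The time step $h$, called $\delta t$ in \cite{GKMMN}, and the interpolated chain are defined by
\[
\beta\ep^2=N^dh,\qquad \bar\sigma(t)=\sigma^{\lfloor t/h\rfloor}.
\]
We abbreviate $\lambda=N^{d+2}h$ and $\mu=2md\lambda$.

\subsection{Convergence of Metropolis dynamics to the harmonic map heat flow.}

\begin{thm}\label{thm:1}
Assume \eqref{eq:standing}, and suppose that $u_0$ is not a harmonic map. Then
\[
\sup_{0\le t\le T}\|\bar\sigma(t)-u(t)\|_\infty\to0\quad\text{in probability as }N\to\infty
\]
if and only if
\[
\beta\to\infty,\qquad N^{d+2}h\to0,\qquad \beta h\to0 .
\]
\end{thm}

\begin{corollary}
Let $d=1$, $m=2$, $\beta\ge1$, and let $u_0$ not be harmonic. The solution of the Langevin system
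\[
d\sigma_i=\Pp_{\sigma_i}(\Delta\sigma)_i\,dt+\sqrt{N/\beta}\;\Pp_{\sigma_i}\circ dW_i,\qquad\sigma(0)=u_0,
\]
converges to $u$ uniformly in probability if and only if $\beta\to\infty$.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.1]{GKMMN}, for fixed $N$ and $\beta$ the chain can be coupled to this system so that their uniform distance on $[0,T]$ tends to zero in mean square as $h\to0$. Apply Theorem \ref{thm:1} with $h$ decreasing fast enough in $N$.
\end{proof}

The condition $\beta\to\infty$ comes from a lower bound on the error.

\begin{proposition}\label{prop:lower}
If $\lambda$ is bounded, there is $c>0$ such that $\liminf_N\PP(\|\bar\sigma(T)-v_N\|>c\beta^{-1/2})\ge\frac14$ for all deterministic fields $v_N$.
\end{proposition}

\begin{remark}
For $d=1$, $\beta=N^{3/2}$ and $h=N^{-4}$, the error is therefore at least of order $N^{-3/4}$. The first order rate suggested by the simulations in \cite[Section 5]{GKMMN} cannot persist as $N\to\infty$.
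\end{remark}

\subsection{The limit at the critical scalings.}
Let $Z$ be standard normal with distribution function $\Phi$, and define
\[
\sfb(\mu,s)=\E\big[e^{-sZ-\mu}\one_{sZ+\mu>0}\big]=e^{s^2/2-\mu}\Phi\Big(\frac\mu s-s\Big),\qquad \sfa(\mu,s)=\sfb(\mu,s)+\Phi\Big(-\frac\mu s\Big).
\]
By Lemma \ref{lem:speed}, for $\mu>0$ and $r\ge0$ the equation
\begin{equation}\label{eq:self}
s^2=r+\mu\,\frac{\sfa(\mu,s)}{\sfb(\mu,s)}
\end{equation}
has a unique solution $s>0$. With this $s$, put $\sfc(\mu,r)=2\sfb(\mu,s)$. Also put $\sfc(0,r)=2e^{r/2}\Phi(-\sqrt r)$. Then $\sfc(0,0)=1$, and $0<\sfc<1$ at all other points.

\begin{thm}\label{thm:2}
Assume \eqref{eq:standing}, and suppose that $\beta\to\infty$, $\mu\to\mu_\infty\in[0,\infty)$ and $\beta h\to\omega\in[0,\infty)$. Let $\theta$ solve
\[
\dot\theta=\sfc\big(\mu_\infty,\,4\omega\|\partial_tu(\theta)\|_{L^2}^2\big),\qquad\theta(0)=0 .
\]
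Then $\sup_{t\le T}\|\bar\sigma(t)-u(\theta(t))\|_\infty\to0$ in probability.
\end{thm}

\begin{remark}
In \eqref{eq:self}, $s^2$ is the variance of $X$. The two terms on the right come from the smooth profile and from the lattice-scale fluctuations created by the chain. If $\omega=0$, both the speed and the acceptance rate equal $2\Phi(-\sqrt{\mu_\infty/2})$. The progress per step is then largest at the acceptance rate $0.234$ of \cite{RGG}.
\end{remark}

Below, $c$ and $C$ are positive constants independent of $N$, and $N$ is large. ``With high probability'' means with probability tending to one. We write $\psi_2$ and $\psi_1$ for the sub-Gaussian and sub-exponential norms. We freely use the Hoeffding and Bernstein inequalities in these norms, including their maximal forms for martingales, as well as nets and chaining; see \cite{Ver}.

\section{One Metropolis-Hastings step}\label{sec:step}

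\subsection{Set-up.}
In Sections \ref{sec:step}--\ref{sec:warm} we assume $\lambda\le\log^2N$. Then
\begin{equation}\label{eq:eps}
N^d\ep^2\le\lambda/N,\qquad h/\beta=\ep^2N^{-d}.
\end{equation}
Fix $\sigma$ and write $\delta\sigma=\tilde\sigma-\sigma$, so that $|\delta\sigma_i|\le\ep|\nu_i|$ and $|\delta\sigma_i-\ep\nu_i|\le C\ep^2|\nu_i|^2$. Define
\[
a(\sigma)=\E\alpha,\qquad b(\sigma)=\E[\alpha\one_{X>0}],\qquad s(\sigma)=2\sqrt{\beta h}\,\|\tau(\sigma)\| .
\]
The part of $X$ linear in $\nu$ is $-2\beta\ep\ip\tau\nu=sZ$, with $Z$ standard normal. Write $X=sZ+X_2$.

\begin{lemma}\label{lem:acc}
Uniformly in $\sigma$:
\begin{enumerate}
\item[(a)] $\E X_2=\mu(1+O(\ep^2+H/N^2))$ and $\PP(|X_2-\E X_2|>\lambda N^{-1/4})\le Ce^{-c\sqrt N}$.
\item[(b)] $a\ge ce^{-C\lambda}$.
\item[(c)] If $\lambda$ is bounded, $H=o(N^2)$ and $s'=s+o(\mu)$, then $a=\sfa(\mu,s')+o(1)$ and $b=\sfb(\mu,s')+o(1)$.
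\end{enumerate}
\end{lemma}

\begin{proof}
The variable $X_2$ is a sum over bonds of Taylor remainders, each bounded by $C\lambda N^{-d}(|\nu_i|^2+|\nu_j|^2)$. The bonds split into boundedly many families of disjoint bonds, so Bernstein's inequality gives the tail bound. We have $\E\tilde\sigma_i=\bar c\sigma_i$ with $\bar c=1-m\ep^2/2+O(\ep^4)$. Hence $\E X=2\beta N^{2-d}(1-\bar c^2)\sum_{\langle i,j\rangle}\sigma_i\cdot\sigma_j$, which proves (a).

With probability at least $1/4$, both $sZ\le0$ and $\|\nu\|^2\le2m$. On this event $X\le C\lambda$, which proves (b).

In (c), $X-s'Z-\mu=o(\mu)$ in probability. The functions of $X$ defining $a$ and $b$ are bounded, and Lipschitz on each side of zero. Finally $\PP(|s'Z+\mu|\le x\mu)\le Cx$ for $x\le1/2$, uniformly in $s'$.
\end{proof}

Let $\hat\PP=(\alpha/a)\PP$ be the law of a proposal conditioned on acceptance. By (b) and Jensen's inequality, for any $Y$ and $p\ge1$,
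\begin{equation}\label{eq:tilt}
\|Y\|_{L^p(\hat\PP)}\le C\|Y\|_{L^{p(1+\lambda)}(\PP)} .
\end{equation}

\subsection{Diffusion.}

\begin{lemma}\label{lem:diff}
For every field $\phi$, the $\psi_2$ norm of $\ip\phi{\delta\sigma}$ under $\PP$ is at most $C\sqrt{h/\beta}\,\|\phi\|$. The same bound holds under $\hat\PP$ after subtracting the mean, with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Normalize so that $\sqrt{h/\beta}\,\|\phi\|=1$. Under $\PP$ the summands are independent with $\psi_2$ norms at most $C\ep N^{-d}|\phi_i|$. The total mean is $O(\ep^2\|\phi\|)=O(\sqrt{\lambda/N})$. This gives the first claim.

Outside an event of $\PP$-probability $e^{-N^{1/3}}$ we have $|\ip\phi{\delta\sigma-\ep\nu}|\le1$ and $|X_2-\E X_2|\le1$. That event has $\hat\PP$-probability at most $e^{-N^{1/4}}$. On its complement, $\hat\PP$ is at most $C$ times the probability measure obtained by weighting $\nu$ with $1\wedge e^{-sZ-\E X_2}$. This weight is log-concave, so the weighted measure retains standard Gaussian concentration \cite{BGL}. Hence
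\[
\hat\PP(|\ip\phi{\delta\sigma}-x_0|>x)\le Ce^{-cx^2}\qquad\text{for }x\le N^{1/8},
\]
where $x_0$ is the weighted mean of $\ep\ip\phi\nu$, and $|x_0|\le C\sqrt{1+\lambda}$. For larger $x$ the same bound follows from the first claim and $\hat\PP\le Ce^{C\lambda}\PP$.
\end{proof}

\subsection{Drift.}
For a field $A=(A_i)$ of antisymmetric matrices, let $\partial_A$ be the derivative along the volume preserving flow $\dot\sigma_i=A_i\sigma_i$. Summation by parts gives
\begin{equation}\label{eq:current}
\partial_AH=-2\ip{A\sigma}{\Delta\sigma}=2\ip{(\nabla A)\sigma}{\nabla\sigma}.
\end{equation}
With $c_i=\sigma_i\cdot\tilde\sigma_i>0$, the proposal has density
\[
q(\sigma,\tilde\sigma)=\prod_iC_m\ep^{-m}c_i^{-m-1}\exp\big(-(c_i^{-2}-1)/(2\ep^2)\big).
\]
Differentiating in the first argument,
\begin{equation}\label{eq:score}
\partial_A\log q=\frac\beta h\ip{A\sigma}{\delta\sigma}+Y_A,\qquad\|Y_A\|_{L^p(\PP)}\le Cp^2\ep N^{d/2}\|A\| .
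\end{equation}
The bound holds because $Y_A$ is a sum of independent symmetric terms of size at most $C\ep|A_i|(1+|\nu_i|^3)$. By \eqref{eq:tilt} and Lemma \ref{lem:diff},
\begin{equation}\label{eq:fisher}
\operatorname{Var}(\partial_A\log q)\le C(\beta/h)\|A\|^2\qquad\text{under both $\PP$ and $\hat\PP$.}
\end{equation}
Define the nonlinear part $\V$ of the drift of an accepted move by
\[
\hat\E\,\delta\sigma=h\big(\sfv\Delta\sigma+\V(\sigma)\big),\qquad\sfv=\sfv(\sigma)=2b/a\in[0,2].
\]

\begin{lemma}\label{lem:drift}
Uniformly in $\sigma$:
\begin{enumerate}
\item[(a)] $\|\V-\sfv\,e(\sigma)\sigma\|_\infty\le C(1+\lambda)(N^2\ep+N^d/\beta)$.
\item[(b)] If $d=1$, then $|\ip{A\sigma}\V|+\beta^{-1}|\partial_A\log a|\le N^{-1/3}\beta^{-1/2}(\|A\|+\|\nabla A\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gaussian integration by parts gives
\[
\ep\,\hat\E\nu_i=2h\,\hat\E\big[\one_{X>0}\,c_i\,\Pp_{\sigma_i}\tau_i(\tilde\sigma)\big].
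\]
Replacing $c_i\Pp_{\sigma_i}\tau_i(\tilde\sigma)$ by $\tau_i(\sigma)$ costs at most $CN^2\ep\sum_{|j-i|\le1}|\nu_j|$. Replacing $\ep\nu_i$ by $\delta\sigma_i$ costs at most $Ch(N^d/\beta)|\nu_i|^2$. Now (a) follows from \eqref{eq:tilt}.

The density $q$ is unchanged when both arguments follow the flow of $A$. We may therefore move the derivative to the second argument and integrate by parts:
\[
\int\alpha\,\partial_Aq\,d\tilde\sigma=-\beta\,\E[\alpha\one_{X>0}\,\partial_AH(\tilde\sigma)] .
\]
Put $W=\partial_AH(\tilde\sigma)-\partial_AH(\sigma)$. With \eqref{eq:current} and \eqref{eq:score}, this identity yields
\[
\ip{A\sigma}\V=-\hat\E[\one_{X>0}W]-\beta^{-1}\hat\E Y_A,\qquad\partial_A\log a=-\beta\,\hat\E[\one_{X>0}W].
\]
For $d=1$ we have $\partial_AH=2\sum_i(\nabla A)_i\sigma_i\cdot\sigma_{i+1}$. Under $\PP$, $W$ is thus a sum of $1$-dependent terms with $\psi_2$ norms $O(\ep|\nabla A_i|)$ and means $O(\ep^2|\nabla A_i|)$. So $\|W\|_{\psi_2}\le C\ep\sqrt N\|\nabla A\|$. Since $\ep\sqrt N=\sqrt{\lambda/(N\beta)}$, (b) follows from \eqref{eq:tilt}.
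\end{proof}

\section{From Metropolis dynamics to the PDE at very low temperature}\label{sec:cold}

Here we prove Theorem \ref{thm:2} when $\beta\ge N^{\max(d,2)+\iota}$ for some $0<\iota\le1/2$. Convergence can be checked along subsequences, so this leaves only the case $d=1$, $\beta\le N^{5/2}$.

\subsection{The fluctuation field.}
Extend $u$ slightly beyond some $T'>T$. Write $a_k,b_k,s_k$ for the values at $\sigma^k$, and define a clock by $\theta_0=0$ and $\delta\theta_k=\theta_{k+1}-\theta_k=2hb_k$. By Lemma \ref{lem:drift}(a),
\begin{equation}\label{eq:euler}
\sigma^{k+1}=\sigma^k+\delta\theta_k\,\tau(\sigma^k)+\Gamma^k+O(hN^{-\iota/2})
\end{equation}
in the supremum norm. Here $\Gamma^k=\sigma^{k+1}-\E_k\sigma^{k+1}$, and $\E_k$ is the expectation given the chain up to step $k$.

Fix a large $K$ and put $\|f\|_{1,\infty}=\|f\|_\infty+\|\nabla f\|_\infty$. Let $k_*$ be the first $k$ for which
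\[
\theta_k>T',\qquad\text{or}\qquad s_k>K,\qquad\text{or}\qquad\|\sigma^k-u(\theta_k)\|_{1,\infty}>1 .
\]
Since $\sfb(\mu,s)\ge ce^{-\mu}/(1+s)$, Lemma \ref{lem:acc}(c) gives $b_k\ge c/K$ for $k<k_*$, with $c$ independent of $K$. Define
\[
Y^k=\sum_{l<k}e^{(\theta_k-\theta_{l+1})\Delta}\Gamma^l,\qquad\mathsf K(x)=\frac{2\tr(\Delta^2e^{2x\Delta})}{\tr(-\Delta)} .
\]
Traces are over scalar fields, so $\tr(-\Delta)=2dN^{d+2}$. The kernel $\mathsf K$ is a probability density on $[0,\infty)$, with $\int_x^\infty\mathsf K\le C/(N^2x)$ and $|\mathsf K'|\le CN^2\mathsf K$.

\begin{lemma}\label{lem:Y}
With high probability, uniformly in $k\le k_*$, we have $\|Y^k\|_{1,\infty}\le N^{-\iota/3}$ and
\[
4\beta h\|\Delta Y^k\|^2=\mu\sum_{l<k}\delta\theta_l\,\mathsf K(\theta_k-\theta_{l+1})\frac{a_l}{b_l}+o(\lambda).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. For $\Theta\in N^{-3}\mathbb Z\cap[0,T'+1]$, the process
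\[
Y^k_\Theta=\sum_{l<k}U_l\Gamma^l,\qquad U_l=\one_{\{l<k_*,\ \theta_{l+1}\le\Theta\}}\,e^{(\Theta-\theta_{l+1})\Delta},
\]
is a martingale, because $\theta_{l+1}$ is known at step $l$. If $\Theta$ is the first grid point after $\theta_k$, then $Y^k=e^{-(\Theta-\theta_k)\Delta}Y^k_\Theta$, and this operator is $1+O(1/N)$ on $L^2$ and $L^\infty$. It therefore suffices to estimate these $O(N^3)$ martingales.

By Lemma \ref{lem:diff}, the value of $Y_\Theta$ or $\nabla Y_\Theta$ at a site is a sub-Gaussian martingale with variance proxy at most
\[
\frac{Ch}\beta\sum_l\tr\big((1-\Delta)U_l^2\big)\le\frac{CN^d}\beta\le CN^{-\iota}.
\]
This proves the first claim.

Put $B_l=\Delta U_l$, $S_k=\Delta Y_\Theta^k$ and $\Sigma=N^{d+2}/\beta$. The Gaussian quadratic form $\ep^2\|B_l\nu\|^2$ has mean $m(h/\beta)\tr B_l^2$ and standard deviation at most $C(h/\beta)(\tr B_l^4)^{1/2}$. Both $\delta\sigma-\ep\nu$ and $\E_l(\sigma^{l+1}-\sigma^l)$ have mean square norm $O(h/\beta)$, by \eqref{eq:eps} and Lemma \ref{lem:diff}. Hence
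\[
\E_l\|B_l\Gamma^l\|^2=\frac h\beta\Big(ma_l\tr B_l^2+O\big(\|B_l\|_{\rm op}(\tr B_l^2)^{1/2}\big)\Big).
\]
We have $h\sum_l\tr B_l^2\le CN^{d+2}$ and $h\sum_l\|B_l\|_{\rm op}^2\le CN^2$. So the errors sum to $o(\Sigma)$. After multiplication by $4\beta h$, the main terms give the stated sum. It remains to bound
\[
\|S_k\|^2-\sum_{l<k}\E_l\|B_l\Gamma^l\|^2=2\sum_{l<k}\ip{S_l}{B_l\Gamma^l}+\sum_{l<k}\big(\|B_l\Gamma^l\|^2-\E_l\|B_l\Gamma^l\|^2\big).
\]
Stop when $\|S_k\|^2$ exceeds a large multiple of $\Sigma$. The first martingale on the right has variance proxy $C\Sigma^2N^{-d}$. The increments of the second have conditional $\psi_1$ norms at most $C(h/\beta)\tr B_l^2$. These norms are at most $C\Sigma N^{-d}$ and sum to at most $C\Sigma$. Both martingales therefore stay below $\Sigma N^{-1/4}$ with probability at least $1-Ce^{-c\sqrt N}$. On that event the stopping does not occur.
\end{proof}

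\subsection{Proof of Theorem \ref{thm:2} at very low temperature.}
Work on the event of Lemma \ref{lem:Y}, and put $v^k=\sigma^k-u(\theta_k)-Y^k$. By smoothness,
\[
u(\theta_{k+1})=u(\theta_k)+\delta\theta_k\big(\tau(u(\theta_k))+O(1/N)\big).
\]
Subtract this from \eqref{eq:euler}. Use $\|(e^{x\Delta}-1-x\Delta)f\|_\infty\le Cx^2N^3\|\nabla f\|_\infty$ and $hN^3\le C$. For $k<k_*$ we obtain
\[
v^{k+1}=e^{\delta\theta_k\Delta}v^k+\delta\theta_kf^k,\qquad\|f^k\|_\infty\le C\big(\|v^k\|_{1,\infty}+N^{-\iota/3}\big).
\]
The lattice heat semigroup satisfies $\|\nabla e^{x\Delta}\|_{L^\infty\to L^\infty}\le C(N\wedge x^{-1/2})$ and $\|\Delta e^{x\Delta}\|_{L^2\to L^2}\le C(N^2\wedge x^{-1})$. The first bound and the singular Gr\"onwall inequality give $\|v^k\|_{1,\infty}\le CN^{-\iota/3}$ for $k\le k_*$. The second then gives $\|\Delta v^k\|\le CN^{-\iota/3}\log N$.

It follows that $\tau(\sigma^k)=\partial_tu(\theta_k)+\Delta Y^k+o(1)$ in $L^2$. The inner product of the first two terms is $o(1)$, by summation by parts. Therefore
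\begin{equation}\label{eq:volterra}
s_k^2=4\beta h\|\partial_tu(\theta_k)\|_{L^2}^2+\mu\sum_{l<k}\delta\theta_l\,\mathsf K(\theta_k-\theta_{l+1})\frac{a_l}{b_l}+o(\beta h+\lambda).
\end{equation}
In particular $s_k^2\le C(1+K)<K^2$ if $K$ is large. So the only way to stop is $\theta_{k_*}>T'$, and until then $\|\sigma^k-u(\theta_k)\|_\infty\le CN^{-\iota/3}$.

To identify the clock, take any sequence of realizations in these events. Put $r(x)=4\omega\|\partial_tu(x)\|_{L^2}^2$.

Suppose first that $\mu_\infty>0$. For $0<x<T'$, let $\overline s$ and $\underline s$ be the upper and lower limits of $s_k$ as $N\to\infty$ and $\theta_k\to x$. By Lemma \ref{lem:speed}, $F=\mu_\infty\sfa(\mu_\infty,\cdot)/\sfb(\mu_\infty,\cdot)$ is continuous and increasing. Since $\mathsf K$ concentrates at zero, \eqref{eq:volterra} and Lemma \ref{lem:acc}(c) give
\[
\overline s^{\,2}\le r(x)+F(\overline s),\qquad\underline s^2\ge r(x)+F(\underline s).
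\]
By Lemma \ref{lem:speed}, both limits equal the solution of \eqref{eq:self}. Hence $2b_k\to\sfc(\mu_\infty,r(x))$.

Suppose next that $\mu_\infty=0$. Then \eqref{eq:volterra} gives $s_k^2\to r(x)$. If $\partial_tu(x)\ne0$, it also gives $s_k^2\ge c(\beta h+\lambda)$, since $a_l\ge b_l$. Thus $\mu/s_k\to0$ and $2b_k\to\sfc(0,r(x))$. If $\partial_tu$ vanishes at some time, then $u$ is stationary from then on. In that case we take $T'>2T$, and the later values of the clock do not matter.

By dominated convergence, $kh=\sum_{l<k}\delta\theta_l/(2b_l)$ differs from $\int_0^{\theta_k}dx/\sfc(\mu_\infty,r(x))$ by $o(1)$, uniformly in $k$. This is the claim. \qed

\section{From Metropolis dynamics to the PDE on the circle}\label{sec:warm}

\subsection{Set-up.}
Let $\hs^j$ be the state after $j$ accepted moves. Its kernel $\hat P=q\alpha/a$ is reversible for the measure $\hat\rho=a\rho\le\rho$, which we do not normalize. Let $\Q$ be the stationary path measure with initial measure $\hat\rho$. We allow $\lambda\to\infty$, since Section \ref{sec:nec} needs that case. The estimates \eqref{eq:R0}--\eqref{eq:disp} hold in any dimension when $\beta h$ is bounded.

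We have $q\le(C/\ep)^{mN^d}$ and $\alpha e^{\beta H(\tilde\sigma)}\le e^{\beta H(\sigma)}$. So the law of $\hs^1$, and hence of every later $\hs^j$, has density at most $e^{R_0}$ with respect to $\hat\rho$, where
\begin{equation}\label{eq:R0}
R_0=C\big(N^d\log(1/h)+\beta\big).
\end{equation}
Confining all spins to a cap of radius $h^2$ shows that the partition function is at least $e^{-CR_0}$. By a union bound, with high probability
\begin{equation}\label{eq:energy}
\beta H(\hs^j)\le C_0R_0\qquad\text{for all }j\le h^{-2}.
\end{equation}

For an antisymmetric function $g(\sigma,\sigma')$ put $\bar g(\sigma)=\hat\E g(\sigma,\tilde\sigma)$. Under $\Q$, the variables $\mathfrak m_j=g(\hs^j,\hs^{j+1})-\bar g(\hs^j)$ and $\mathfrak m_j'=g(\hs^{j+1},\hs^j)-\bar g(\hs^{j+1})$ are forward and backward martingale differences. They satisfy
\begin{equation}\label{eq:LZ}
2g(\hs^j,\hs^{j+1})=\mathfrak m_j-\mathfrak m_j'+\bar g(\hs^j)-\bar g(\hs^{j+1}),\qquad\bar g(\hs^j)+\bar g(\hs^{j+1})=-\mathfrak m_j-\mathfrak m_j' .
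\end{equation}
Take $g=\ip\phi{\sigma'-\sigma}$, and use Lemma \ref{lem:diff} and \eqref{eq:tilt}. This gives
\begin{equation}\label{eq:disp}
\Q\Big(\max_{j\le n}|\ip\phi{\hs^j-\hs^0}|>C\sqrt{h/\beta}\,\|\phi\|\big(\sqrt{nx}+\sqrt{1+\lambda}\big)\Big)\le Ce^{-x}.
\end{equation}

For the rest of this section,
\[
d=1,\qquad1\le\beta\le N^{5/2},\qquad\beta_+:=\beta+\lambda\to\infty .
\]
For $1\le M\le N$, let $\Pi_M$ be the projection on Fourier modes of frequency at most $M$. Let $\osc_M\sigma=\max_{|i-i'|\le N/M}|\sigma_i-\sigma_{i'}|$. A set or function is called \emph{invariant} if it is unchanged by a common rotation of all spins. The next two results are proved in Appendix \ref{app:gibbs}.

\begin{lemma}\label{lem:static}
(a) Let $0<\eta\le1$, and let $\xi_i:\Sp^m\to\mathbb R^{m+1}$ satisfy $|\xi_i(y)|\le p_i$ and $|\Pp_y\xi_i(y)|\le\eta p_i$. Then $S=\ip{\xi(\sigma)}{\nabla\sigma}\one_{\osc_N\sigma\le3\eta}$ satisfies
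\[
\int\exp\Big(\frac{c\beta S^2}{\eta^2\|p\|^2}\Big)d\rho\le e^{C(\beta+\eta^{-2})}.
\]
(b) $\int\exp\big(c\beta\|\nabla\Pi_M\sigma\|^2+c\beta M^2\|(1-\Pi_M)\sigma\|^2\big)d\rho\le e^{C(M+\beta)}$.
\end{lemma}

\begin{proposition}\label{prop:lsi}
Define pointwise $\mathcal I_M(g)=\sup_A|\partial_Ag|^2/(M^2\|A\|^2+\|\nabla A\|^2)$. There are $\eta_0,M_*,C>0$, depending only on $m$, with the following property. If $M_*\le M\le N$, and $g\ge0$ is Lipschitz, invariant, supported in $\{\osc_M\le2\eta_0\}$ and satisfies $\int g^2d\rho=1$, then
\[
\Ent(g^2):=\int g^2\log g^2\,d\rho\le C\Big(\frac1\beta\int\mathcal I_M(g)\,d\rho+\beta\int\|\nabla\Pi_M\sigma\|^2g^2d\rho+M+\beta\Big).
\]
\end{proposition}

\subsection{Estimates in equilibrium.}

\begin{lemma}\label{lem:mod}
Fix $T_0$. For $0<r\le1$, the $\Q$-measure of the event that $|\hs_i^j-\hs_{i'}^{j'}|>\eta$ for some $j,j'\le T_0/h$ and $i,i'$ with $|i-i'|/N+\sqrt{|j-j'|h}\le r$ is at most $Cr^{-3}e^{C\beta-c\beta\eta^2/r}$.
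\end{lemma}

\begin{proof}
Consider two points at parabolic distance $r'\le1$. Compare the spins with their averages over $\lceil Nr'\rceil$ neighboring sites. The spatial differences have the form $\ip\phi{\nabla\sigma}$ with $\|\phi\|^2\le Cr'$, so Lemma \ref{lem:static}(a) applies with $\eta=1$. For the time increment of an average, apply \eqref{eq:disp} with $\|\phi\|^2\le N\wedge(1/r')$, noting that $(1+\lambda)hN\le\sqrt h$. We get
\[
\Q(|\hs_i^j-\hs_{i'}^{j'}|>x)\le Ce^{C\beta-c\beta x^2/r'}.
\]
Now use dyadic chaining, with $O(8^nr^{-3})$ pairs and threshold $c\eta2^{-n/4}$ at scale $2^{-n}r$.
\end{proof}

The next lemma replaces $\V$ by an expression that is linear in $\nabla\sigma$. For fields $\phi,w$ put
\[
\Psi_i(w)=(\phi_{i+1}\cdot w_i)\nabla w_i-(w_i\cdot\nabla w_i)\phi_{i+1}.
\]

\begin{lemma}\label{lem:repl}
Fix $0<\eta\le1$. Let $n\ge N$, $t=nh$ and $\beta_+\le x\le n$. Let $\phi,w^0,\dots,w^{n-1}$ be deterministic, with $\|w^j\|_\infty\le2$ and $\|\nabla w^j\|_\infty\le\eta N$. Suppose that the number of changes of $j\mapsto w^j$ is bounded in $N$. Put
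\[
B=\|\phi\|+\|\nabla\phi\|+\max_j\big\||\phi_{\cdot+1}|\,|\nabla w^j|\big\| .
\]
For large $N$, outside a set of $\Q$-measure $e^{-x}$,
\begin{align}
h\sum_{j<n}|\ip{\Psi(w^j)}{\nabla\hs^j}|&\le C\sqrt{x/\beta}\;t\max_j\|\Psi(w^j)\|,\label{eq:repl1}\\
\Big|h\sum_{j<k}\Big(\ip\phi{\V(\hs^j)}-\sfv(\hs^j)\ip{\Psi(w^j)}{\nabla\hs^j}\Big)\Big|&\le C\eta\sqrt{x/\beta}\,\big(\sqrt t\,\|\phi\|+tB\big).\label{eq:repl2}
\end{align}
The second bound holds for every $k\le n$ such that $\|\hs^j-w^j\|_\infty\le\eta$ and $\|\hs^{j+1}-w^j\|_\infty\le\eta$ for all $j<k$. The constant $C$ depends only on $m$.
\end{lemma}

\begin{proof}
The bound \eqref{eq:repl1} follows from Lemma \ref{lem:static}(a) with $\eta=1$, Jensen's inequality in $j$, and Markov's inequality.

Write $y\wedge z=yz^T-zy^T$. For $w=w^j$, let $A=\phi\wedge w$ and $g(\sigma,\sigma')=\ip{\phi-A\sigma}{\sigma'-\sigma}$. This $g$ is antisymmetric. By \eqref{eq:current},
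\begin{equation}\label{eq:split}
\ip\phi\V=\ip{A\sigma}\V+h^{-1}\bar g+\sfv\ip{\nabla\phi-(\nabla A)\sigma}{\nabla\sigma}.
\end{equation}
By Lemma \ref{lem:drift}(b), the first term contributes $o(tB/\sqrt\beta)$. For the other two, let $y$ be a unit vector with $|y-w_i|\le\eta$, and let $z$ be any vector. Then
\begin{equation}\label{eq:normal}
z-(z\wedge w_i)y=(1-w_i\cdot y)z+(z\cdot y)w_i
\end{equation}
has length at most $3|z|$, and its tangential part at $y$ has length at most $2\eta|z|$.

Suppose $\|\sigma-w\|_\infty\le\eta$, and split $\phi-A\sigma$ into tangential and normal parts. Apply Lemma \ref{lem:diff} to the tangential part. The normal part contributes at most $C\ep^2\ip{|\phi|}{|\nu|^2}$ to $g$. By \eqref{eq:eps} and \eqref{eq:tilt}, the $\psi_1$ norm of $g-\bar g$ under $\hat\PP$ is at most $v=C\eta\sqrt{h/\beta}\,\|\phi\|$, and $|\bar g|\le C(1+\lambda)v$.

Now sum the second identity in \eqref{eq:LZ}. We may multiply $\mathfrak m_j$ by the indicator of $\|\hs^j-w^j\|_\infty\le\eta$, and $\mathfrak m_j'$ by that of $\|\hs^{j+1}-w^j\|_\infty\le\eta$. They remain martingale differences. Since $x\le n$, Bernstein's inequality bounds their partial sums by $Cv\sqrt{nx}$ outside the allowed set. There are boundedly many boundary terms, each $o(v\sqrt n)$. This gives the term $\sqrt t\,\|\phi\|$ in \eqref{eq:repl2}.

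Finally, $\nabla A_i=\nabla\phi_i\wedge w_i+\phi_{i+1}\wedge\nabla w_i$, so
\[
\nabla\phi_i-(\nabla A_i)y-\Psi_i=\big[\nabla\phi_i-(\nabla\phi_i\wedge w_i)y\big]-(\phi_{i+1}\wedge\nabla w_i)(y-w_i).
\]
Set this vector field to zero for $|y-w_i|>\eta$. By \eqref{eq:normal}, it satisfies the hypotheses of Lemma \ref{lem:static}(a) with $\|p\|\le CB$. Also $\osc_N\hs^j\le3\eta$ for $j<k$. Jensen's and Markov's inequalities give the term $tB$.
\end{proof}

\subsection{Decay of the density.}
For $f\ge0$ with $\int f\,d\hat\rho\le1$, write $R(f)=\log\int f^2d\hat\rho$.

\begin{lemma}\label{lem:smooth}
There are $c,C_1>0$ with the following property. Let $M_*\le M\le N$ and $V\ge M+\beta_+$. Let $G$ be a closed invariant set on which
\[
\osc_M\sigma\le\eta_0,\qquad\beta\|\nabla\Pi_M\sigma\|^2\le V,\qquad\beta H\le1/(M^2h).
\]
If $f$ is invariant and $R=R(f)\ge C_1V$, then $R(\one_G\hat Pf)\le R-c\min(1,M^2hR)$.

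Moreover, if $h\le e^{-N}$ and $R\ge N^6$, then $R(\hat Pf)\le R-c\min(1,hR^2/\beta)$.
\end{lemma}

\begin{proof}
Let $\Gamma(\sigma)$ be the variance of $f$ under $\hat P(\sigma,\cdot)$. The loss in squared norm is
\[
\mathcal D=e^R-\int_G(\hat Pf)^2d\hat\rho=\int\Gamma\,d\hat\rho+\int_{G^c}(\hat Pf)^2d\hat\rho .
\]
We must bound $e^{-R}\mathcal D$ from below, and may assume that it is at most $1/2$. Let $\chi=(1-\operatorname{dist}(\sigma,G)/\ep)_+$, using the unnormalized Euclidean distance, and put $g=\chi\sqrt a\,\hat Pf$. Then $\int g^2d\rho\ge e^R/2$, while $\int g\,d\rho\le Ce^{C\lambda}$ by Lemma \ref{lem:acc}(b). By Jensen's inequality, $g_1=g/\|g\|_{L^2(\rho)}$ satisfies
\begin{equation}\label{eq:entlow}
\Ent(g_1^2)\ge-2\log\int g_1d\rho\ge R-C(1+\lambda).
\end{equation}

Differentiating the kernel gives
\[
\partial_A\hat Pf=\operatorname{Cov}_{\hat\PP}\big(f,\ \partial_A\log q+\beta\one_{X>0}\,\partial_AH(\sigma)\big).
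\]
By \eqref{eq:current} and \eqref{eq:fisher}, $\beta^{-1}\mathcal I_M(\hat Pf)\le C\big((M^2h)^{-1}+\beta H\big)\Gamma$. Also $\beta^{-1}\mathcal I_M(\chi)\le C(M^2h)^{-1}\one_{G^c}$ almost everywhere, and $\beta^{-1}\mathcal I_M(\log a)\le1$ by Lemma \ref{lem:drift}(b). Moving a distance $\ep$ changes $\sqrt{\beta H}$, $\sqrt\beta\|\nabla\Pi_M\sigma\|$ and $\osc_M$ by $o(1)$. Hence
\begin{equation}\label{eq:Ibound}
\frac1\beta\int\mathcal I_M(g_1)\,d\rho\le\frac{Ce^{-R}\mathcal D}{M^2h}+C .
\end{equation}
Proposition \ref{prop:lsi} now gives $R\le Ce^{-R}\mathcal D/(M^2h)+CV$. This is the first claim.

For the second, take $M=N$ and let $G$ be the whole space. Then $\beta H\le4\beta N^2\le1/(N^2h)$, so \eqref{eq:entlow} and \eqref{eq:Ibound} still hold. A probability density $F$ on $\Sp^m$ satisfies
\[
\int F\log F\le C\|F-1\|_{L^{1+1/m}}\le C\int|\grad F|,
\]
by Jensen's and Sobolev's inequalities. Tensorize this, and apply it to the density of $g_1^2\rho$. Since $|\grad g_1|^2\le CN\mathcal I_N(g_1)$, we obtain
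\[
\Ent(g_1^2)\le C\sqrt N\,\|\grad g_1\|_{L^2(\rho)}+C\beta N^2\le C\sqrt{\beta e^{-R}\mathcal D/h}+C\beta N^2 .
\]
As $\beta N^2\le N^{9/2}$, the second claim follows.
\end{proof}

\subsection{The initial layer.}
Let $O$ be a uniformly random rotation, independent of the chain. Then $O\hs^j$ is a chain with the same kernel and invariant densities. If $\beta\ge N\log(1/h)$, then $R_0\le C\beta$ and no initial layer is needed. In that case we put $j_*=1$ and $j_\eta=\infty$, and \eqref{eq:transfer} below follows from \eqref{eq:R0}.

Suppose that $\beta<N\log(1/h)$, so that $hR_0\le CN^{-2}\log^3N$. Let $M_0$ be the least power of two with $M_0\ge N^{19/20}$. Let $M_1$ be the least power of two with $M_1\ge\beta_+\wedge M_0$. Divide time into consecutive \emph{stages} $M=M_0,M_0/2,\dots,M_1$, where stage $M$ consists of $\lceil D/(M^2h)\rceil$ accepted moves and $D$ is a constant. Let $j_*$ be the end of the last stage. Then $j_*h\to0$.

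For $\eta>0$, let $j_\eta$ be the first index $j$ in a stage $M<M_0$ such that $|\hs_i^j-\hs_{i'}^{j'}|>\eta$ for some $j'\le j$ in that stage and some $|i-i'|\le N/M$. If there is no such index, put $j_\eta=\infty$.

\begin{proposition}\label{prop:layer}
There are $D,C$ such that, for each sufficiently small fixed $\eta$, there is an event $\mathcal G$ of high probability with the following properties.
\begin{enumerate}
\item[(a)] On $\mathcal G$, $\|\Pi_M(\hs^j-u_0)\|\le C(\beta M)^{-1/2}$ for all $j<j_\eta$ in stage $M$. Also $\|\hs^j-u_0\|_\infty\le N^{-1/3}$ in stage $M_0$.
\item[(b)] For every set $E$ of paths,
\begin{equation}\label{eq:transfer}
\PP\big(\mathcal G,\ j_\eta>j_*,\ (O\hs^{j_*+j})_{j\ge0}\in E\big)\le e^{C\beta_+}\Q(E)^{1/2}.
\end{equation}
\item[(c)] If $\beta\to\infty$, then $j_\eta>j_*$ with high probability.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants are chosen in the order $D$, $L$, $\eta$.

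\emph{Step 1: a killed chain.} For $L\ge1$ put $V_M=L\big(\beta_++M(1\vee M/M_0)^6\big)$ and
\[
G_M=\{\osc_M\sigma\le\eta_0,\ \beta\|\nabla\Pi_M\sigma\|^2\le V_M,\ \beta H\le C_0R_0\}.
\]
In a stage $M<M_0$, kill the chain when it steps outside $G_M$. In stage $M_0$, kill it when it steps outside any $G_M$ with $M\in[M_0,N^{99/100}]$ a power of two. For all these $M$ we have $M^2hR_0\to0$, so Lemma \ref{lem:smooth} applies to the density of the killed chain $O\hs^j$. It shows that $R$ decreases by a factor $1-cM^2h$ per step while it exceeds $C_1V_M$.

If $R_0>N^6$, then $h\le e^{-N}$, and the second part of that lemma brings $R$ below $N^6$ in time $C(hR_0+\beta N^{-6})$. With the largest $M$, a further time $CN^{-1.98}\log N$ brings it below $C_1V_M$. Both times are $o(M_0^{-2})$. Since $V_{2M}\le2^7V_M$, passing from $C_1V_{2M}$ to $C_1V_M$ takes time $CM^{-2}$. We can therefore fix $D$, independently of $L$, so that
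\begin{equation}\label{eq:Rstage}
R\le C_1V_M\qquad\text{at the end of each stage }M.
\end{equation}

\emph{Step 2: the linear evolution.} Let $y^j=\hs^j-u_0$, and let $\hat\Gamma^j$ be the martingale increments of $\hs^j$. Then
\[
y^{j+1}=(1+h\sfv\Delta)y^j+F^j,\qquad F^j=\hat\Gamma^j+h\V(\hs^j)+h\sfv\Delta u_0 .
\]
The operators $1+h\sfv\Delta$ are contractions on $L^2$ and $L^\infty$. Subtracting the partial sums of $F$ from $y$, we get
\begin{equation}\label{eq:linear}
\|\Pi_My^j\|\le\|\Pi_My^{j_0}\|+\big(1+CM^2(j-j_0)h\big)\max_{j_0\le k\le j}\Big\|\Pi_M\sum_{j_0\le l<k}F^l\Big\| .
\end{equation}
The same holds in $L^\infty$ with $M=N$. By Lemma \ref{lem:diff} and a net in the range of $\Pi_M$, over a given time interval of length $t$,
\begin{equation}\label{eq:mart}
\max_k\Big\|\Pi_M\sum_{j_0\le l<k}\hat\Gamma^l\Big\|\le C\sqrt{Mt/\beta}\qquad\text{with probability at least }1-e^{-M}.
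\end{equation}

\emph{Step 3: the first stage.} Its length is $t\le CN^{-19/10}$. With high probability, the partial sums of $\hat\Gamma$ are at most $N^{-9/20}\beta^{-1/2}\log N$ in $L^\infty$. As long as $\|y^j\|_\infty\le N^{-1/3}\beta^{-1/2}$, Lemma \ref{lem:drift}(a) and $\beta\le N^{5/2}$ give
\[
\|\V\|_\infty+\|\Delta u_0\|_\infty\le CN^{4/3}\beta^{-1/2}.
\]
The other terms of $F$ therefore sum to at most $CN^{-17/30}\beta^{-1/2}$. The $L^\infty$ form of \eqref{eq:linear} yields $\|y^j\|_\infty\le CN^{-7/20}\beta^{-1/2}\log N$, so the assumed bound persists throughout the stage. By \eqref{eq:linear} and \eqref{eq:mart}, with high probability
\[
\|\Pi_My^j\|\le C(M/M_0)^3(\beta M)^{-1/2}\qquad\text{for all powers of two }M\in[M_0,N].
\]
This proves (a) in the first stage. Together with \eqref{eq:energy}, it shows that the chain survives this stage if $L$ is large.

\emph{Step 4: the nonlinear drift in later stages.} Let $M<M_0$, so that $M\ge\beta_+$. Let $E_M$ be the invariant event that, during stage $M$ and before its oscillation condition fails, a partial sum of $h\Pi_M\V(\hs^l)$ exceeds $(\beta M)^{-1/2}$ in norm.

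Interpolate the first configuration of the stage linearly between knots with spacing comparable to $N/M$, after rounding its values to an $\eta$-net of the sphere. The resulting field $w$ lies in a deterministic family of size $(C/\eta)^{CM}$ and satisfies $\|\nabla w\|_\infty\le C\eta M$. The chain stays within $C\eta$ of $w$ until the oscillation condition fails.

Apply Lemma \ref{lem:repl}, with $C\eta$ in place of $\eta$ and $x=M/\eta$, to each such $w$ and to each $\phi$ in a $\frac12$-net of the unit sphere of the range of $\Pi_M$. Here $t\le CM^{-2}$, $B\le CM$ and $\|\Psi\|\le C\eta M$. The right sides of \eqref{eq:repl1} and \eqref{eq:repl2} are therefore at most $C\sqrt\eta\,(\beta M)^{-1/2}$. For small $\eta$ we conclude that
\[
\Q(E_M)\le(C/\eta)^{CM}e^{-M/\eta}.
\]
By \eqref{eq:Rstage} and the Cauchy-Schwarz inequality, the probability that the chain is alive at the start of stage $M$ and that $E_M$ occurs is at most $e^{2C_1LM}\Q(E_M)^{1/2}$. This is at most $e^{-M}$ if $\eta$ is small in terms of $L$.

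\emph{Step 5: induction.} Let $\mathcal G$ be the event that none of these failures occurs, and that \eqref{eq:energy}, \eqref{eq:mart} in each stage, and the conclusions of Step 3 hold. It has high probability because $M_1\to\infty$. On $\mathcal G$, suppose that the chain is alive at the start $j_0$ of stage $M$. For $j<j_\eta$ in that stage, \eqref{eq:linear} and $M^{-2}\le(\beta M)^{-1/2}$ give
\[
\|\Pi_My^j\|\le\|\Pi_{2M}y^{j_0}\|+C(\beta M)^{-1/2},
\]
with $C$ independent of $L$ and $\eta$. Summing a geometric series gives (a), again with a constant independent of $L$ and $\eta$. Hence $\beta\|\nabla\Pi_M\hs^j\|^2\le C(\beta+M)\le V_M$ if $L$ is large. Taking $\eta\le\eta_0$, we see that the chain is not killed before $j_\eta$. This closes the induction.

Since $V_{M_1}\le3L\beta_+$, (b) follows from \eqref{eq:Rstage}. By Lemma \ref{lem:mod}, the oscillation condition of stage $M$ fails on a set of $\Q$-measure at most $CM^3e^{C\beta-c\beta\eta^2M}$. If $\beta\to\infty$, the argument at the end of Step 4 proves (c).
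\end{proof}

\subsection{Proof of Theorem \ref{thm:2} in the remaining case.}
Now $\lambda$ is bounded, $\beta\to\infty$, and $\beta h\to0$. Convolution with a Jackson kernel of degree at most $M$ gives
\[
\|y\|_\infty\le C\osc_My+C\sqrt M\,\|\Pi_My\| .
\]
As $\eta$ is arbitrary, Proposition \ref{prop:layer} shows that $\max_{j\le j_*}\|\hs^j-u_0\|_\infty\to0$ in probability. If $j_*=1$, this follows from \eqref{eq:eps}. After $j_*$, by \eqref{eq:transfer}, we may discard any event of $\Q$-measure at most $e^{-C_2\beta}$, where $C_2$ is a fixed large constant.

\emph{Tightness.} By Lemma \ref{lem:mod}, the interpolations of $O\hs^{j_*+\lfloor t/h\rfloor}$ are tight in $C([0,T]\times\mathbb T^1)$. Let $(O,v)$ be a joint limit in law. Then $|v|=1$ and $v(0)=Ou_0$. Applying Lemma \ref{lem:static}(b) for each fixed $M$ and rational $t$ gives $\sup_t\|\partial_xv(t)\|_{L^2}\le C$ almost surely. Equicontinuity also gives $H=o(N^2)$ throughout, with high probability.

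\emph{The acceptance rate.} Let $\chi(\sigma)=(2\sfb-\sfa)(\mu,s(\sigma))$, and consider the bounded antisymmetric function
\[
g(\sigma,\sigma')=\tfrac12\big(\chi(\sigma)+\chi(\sigma')\big)\operatorname{sgn}\big(H(\sigma')-H(\sigma)\big).
\]
We have $\E[\alpha\operatorname{sgn}X]=2b-a$, and
\[
|s(\tilde\sigma)-s(\sigma)|\le C\sqrt{\beta h}\,N^2\ep\|\nu\|\le C\mu N^{-1/2}\|\nu\| .
\]
By Lemma \ref{lem:acc}(c), $\bar g=\chi^2/a+o(1)$ when $H=o(N^2)$. By \eqref{eq:LZ} and Hoeffding's inequality, for each fixed $x>0$,
\[
\Q\Big(h\sum_{j\le T/h}\bar g(\hs^j)>x\Big)\le Ce^{-cx^2/h}.
\]
Since $\beta h\to0$, the time average of $\chi^2$ tends to zero in probability. Lemma \ref{lem:speed} now gives
\begin{equation}\label{eq:rate}
h\sum_{j\le T/h}\big(|\sfv(\hs^j)-1|+|a(\hs^j)-\sfc(\mu_\infty,0)|\big)\to0\qquad\text{in probability.}
\end{equation}

\emph{The equation.} Fix a smooth $\phi$ on $\mathbb T^1$ and a number $0<\eta\le1$. Fix also a field $w(t,x)$, piecewise constant in $t$ and smooth in $x$. The martingale $\sum_j\ip\phi{\hat\Gamma^j}$ tends to zero, by Lemma \ref{lem:diff}. Apply \eqref{eq:repl2} with $x=C_2\beta$, use \eqref{eq:rate}, and move the differences onto $\phi$ and $\Psi$. Almost surely on $\{\|v-w\|_\infty<\eta\}$ we obtain, for all $t\le T$,
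\[
\Big|\ip\phi{v(t)-v(0)}-\int_0^t\big(\ip{\partial_x^2\phi}v+\ip{\Psi(w)}{\partial_xv}\big)dt'\Big|\le C_\phi\,\eta\,\big(1+\sup_{t'}\|\partial_xw(t')\|_{L^2}\big).
\]
Here $\Psi(w)=(\phi\cdot w)\partial_xw-(w\cdot\partial_xw)\phi$. This holds simultaneously for countable dense families of $\phi$, $w$ and $\eta$. Choose $w\to v$ uniformly, with $\partial_xw$ bounded in $L^\infty_tL^2_x$, so that $\partial_xw\rightharpoonup\partial_xv$. Since $v\cdot\partial_xv=0$, it follows that $v$ solves \eqref{eq:pde} in the sense of distributions.

Duhamel's formula and the $L^1\to H^1$ bound for the heat semigroup give
\[
\|v(t)-Ou(t)\|_{H^1}\le C\int_0^t(t-t')^{-3/4}\|v(t')-Ou(t')\|_{H^1}dt' .
\]
So $v=Ou$, and $\hs^{\lfloor t/h\rfloor}\to u(t)$ uniformly in probability.

Given $(\hs^j)$, the waiting times between acceptances are independent and geometric, with bounded means $1/a(\hs^j)$. By \eqref{eq:rate} and Kolmogorov's inequality, the $j$-th acceptance occurs at step $j/\sfc(\mu_\infty,0)+o(1/h)$, uniformly in $j\le T/h$, in probability. This proves Theorem \ref{thm:2}. \qed

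\section{Necessity of the conditions}\label{sec:nec}

\subsection{Proof of Proposition \ref{prop:lower}.}
We may assume $\|v_N\|\ge1/2$. Choose a generator $A$ of rotations in a coordinate plane with $\|Av_N\|\ge c$, and put $\vartheta=c_1h\beta^{-1/2}$. Let $\mathcal N_k$ be the number of acceptances in the first $k$ steps. Since $H$ is invariant, $\check\sigma^k=e^{\vartheta\mathcal N_kA}\sigma^k$ is the chain with proposal $e^{\vartheta A}\tilde\sigma$ and the same acceptance rule.

By \eqref{eq:fisher}, the squared Hellinger distance between the two proposals is at most $C\vartheta^2\beta/h$. Over $n=\lfloor T/h\rfloor$ steps, the squared Hellinger distance between the path laws is thus at most $Cc_1^2$. Fix $c_1$ so that their total variation distance is at most $1/4$.

Suppose $\|\sigma^n-v_N\|\le r$ with probability at least $3/4$, where $r$ is small. Then $\sigma^n$ and $\check\sigma^n$ are both within $r$ of $v_N$ with probability at least $1/4$. By Lemma \ref{lem:acc}(b), $\mathcal N_n\ge cn$ with high probability. On the intersection of these events, $2r\ge\|\check\sigma^n-\sigma^n\|\ge c\beta^{-1/2}$. \qed

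\subsection{Proof of Theorem \ref{thm:1}.}
Sufficiency is the case $\mu_\infty=\omega=0$ of Theorem \ref{thm:2}. Conversely, suppose that $\bar\sigma\to u$. Every subsequence has a further subsequence in one of the following four cases. We show that the first three are impossible.

\emph{Case 1: $\lambda\ge\log^2N$ and $\beta\le N^{d+2}$.} At $\sigma=u_0$ the fields $\tau$ and $e$ are bounded, and
\[
X/\beta=\|\nabla\delta\sigma\|^2-\ip e{|\delta\sigma|^2}-2\ip\tau{\delta\sigma}.
\]
Put $\bar\ep=\ep\wedge1$. Outside probability $Ce^{-cN^d}$, the first term is at least $cN^2\bar\ep^2$, by independence over disjoint bonds, and the second is $O(\bar\ep^2)$. The third is centered, with $\psi_2$ norm at most $C\bar\ep N^{-d/2}$. Hence
\[
a(u_0)\le C\big(e^{-cN^d}+e^{-cN^{d+4}\bar\ep^2}+e^{-c\beta N^2\bar\ep^2}\big)\le Ce^{-c\log^2N}.
\]
There are at most $TN^{d+2}$ steps, so with high probability the chain never moves. But $u$ is not stationary.

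\emph{Case 2: $\beta h\to\infty$ and $\beta/N^d\to\infty$.} For smooth $\phi$ we have $\E|\ip\phi{\delta\sigma}|\le C(\sqrt{h/\beta}+\ep^2)$. The expected total variation of $\ip\phi{\bar\sigma(t)}$ on $[0,T]$ is then at most $C((\beta h)^{-1/2}+N^d/\beta)\to0$. This is again a contradiction.

\emph{Case 3: $\beta h$ is bounded, $\lambda\le\log^2N$ and $\lambda\to\infty$.} We first show that few moves are accepted. By \eqref{eq:energy}, $H\le CN\log N$ throughout, with high probability. We claim that at such states, for every fixed $K\ge1$ and large $N$,
\begin{equation}\label{eq:few}
\E[(X+K)\alpha]\le C_Ke^{-c_K\lambda}.
\end{equation}
Put $X_0=sZ+\mu$, and take $K'$ much larger than $K$. By Lemma \ref{lem:acc}(a), $|X-X_0|\le1/2$ outside probability $Ce^{-c\sqrt N}$. Up to an error $C_Ke^{-c\sqrt N}$, the left side of \eqref{eq:few} is therefore at most
\[
2\,\E\big[(X_0+K+1)_+(1\wedge e^{-X_0})\big]-\E\big[(X_0+K+1)_-\wedge K'\big].
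\]
If $s^2\le K'\mu$, then $\PP(X_0<\mu/2)\le e^{-\mu/(8K')}$, so the first term is exponentially small in $\mu$. If $s^2>K'\mu$, the density $p$ of $X_0$ satisfies $p(x)\le p(0)e^{x_+/K'}$ everywhere and $p(x)\ge p(0)/3$ on $[-K',0]$. The expression is then at most $p(0)(CK^2-cK'^2)<0$. This proves \eqref{eq:few}.

Let $\mathcal N$ be the number of acceptances up to time $T$, stopped if the energy bound fails. Summing \eqref{eq:few} and using $H\ge0$ gives
\[
K\,\E\mathcal N\le\beta H(u_0)+C_Ke^{-c_K\lambda}/h .
\]
As $K$ is arbitrary, $(\beta_+/\beta)\,h\,\E\mathcal N\to0$. So there are deterministic $t_N$ with $\beta_+t_N/\beta\to0$ such that, with high probability, at most $t_N/h$ moves are accepted.

Fix $\eta$ as in Proposition \ref{prop:layer}. Choose $T_1\le T$ such that $u(T_1)\ne u_0$ and $\|u(t)-u_0\|_\infty\le\eta/8$ for $t\le T_1$. By the assumed convergence, with high probability the index $j_\eta$ is not reached by time $T_1$. If $d\ge2$ or $\beta\ge N\log(1/h)$, which includes $\beta>N^{5/2}$, we use $j_*=1$ and $j_\eta=\infty$; then \eqref{eq:transfer} holds by \eqref{eq:R0}.

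Let $\phi$ be a trigonometric polynomial. By Proposition \ref{prop:layer}(a), $\ip\phi{\hs^j-u_0}=o(1)$ for $j\le j_*$, $j<j_\eta$. For later indices use \eqref{eq:transfer} and \eqref{eq:disp}, with $n=\lceil t_N/h\rceil$ and $x$ a large multiple of $\beta_+$. The further displacement is at most $C\sqrt{\beta_+t_N/\beta}+o(1)\to0$. Thus $\ip\phi{u(T_1)-u_0}=0$ for all $\phi$, a contradiction.

\emph{Case 4: $\beta h$ and $\lambda$ have finite limits.} Proposition \ref{prop:lower} forces $\beta\to\infty$. By Theorem \ref{thm:2}, $u(\theta(t))=u(t)$. Since $\partial_tu(0)\ne0$, we get $\dot\theta(0)=1$. By Lemma \ref{lem:speed}, this forces $\mu_\infty=\omega=0$. \qed

\section{Conclusion}

On the circle, the M-H dynamics follows the harmonic map heat flow exactly when $\beta\to\infty$ and $h\ll\min(N^{-3},\beta^{-1})$. When $h$ is comparable to this threshold, it follows the same curve at the lower speed given by Theorem \ref{thm:2}.

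Two questions are not addressed. For $d\ge2$, our thresholds for the step size are sharp, but we assume $\beta\ge N^\gamma$ with $\gamma>d$. We do not expect that assumption to be necessary; it is there because our treatment of the initial layer is one-dimensional. For $d=1$ and fixed $\beta$, we show that the limit is not \eqref{eq:pde}, but we do not prove convergence to a stochastic PDE.

\appendix

\section{The Gibbs distribution on the circle}\label{app:gibbs}

Put $\kappa=\beta N$. Let $\sfk(y,y')\propto e^{-\kappa|y-y'|^2}$ be a Markov density with respect to the uniform probability on $\Sp^m$, and let $\sfk_n$ be its iterates. We call the stationary chain with this kernel the \emph{free chain}. Its increments have conditional $\psi_2$ norm $O(\kappa^{-1/2})$, conditional mean $O(1/\kappa)$, centered tangential parts, and independent lengths.

The density of $\rho$ is $\mathcal Z^{-1}\prod_i\sfk(\sigma_i,\sigma_{i+1})$. Here $\mathcal Z=\sfk_N(y,y)$ is the trace of a positive semidefinite Markov operator, so $\mathcal Z\ge1$. Moreover
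\begin{equation}\label{eq:kn}
\sfk_n\le e^{C\kappa/n}.
\end{equation}
To see this we argue as in \cite{Pfister}. Write a rotation as $O=e^\Omega$ with $|\Omega|\le\pi$, and rotate the $j$-th spin by $e^{\pm j\Omega/n}$. We have $\sfk(y,e^{\Omega/n}y')\,\sfk(y,e^{-\Omega/n}y')\ge e^{-C\kappa/n^2}\sfk(y,y')^2$. Hence
\[
\sfk_n(y,Oy')+\sfk_n(y,O^{-1}y')\ge2e^{-C\kappa/n}\sfk_n(y,y').
\]
Averaging over $O$ gives \eqref{eq:kn}.

\subsection{Proof of Lemma \ref{lem:static}.}
Split the circle into two halves. By \eqref{eq:kn}, the law of each half has density at most $e^{C\beta}$ with respect to the free chain. It therefore suffices to treat the free chain. With $\delta_i=\sigma_{i+1}-\sigma_i$,
\[
\sum_i\xi_i(\sigma_i)\cdot\delta_i=\sum_i\Pp_{\sigma_i}\xi_i\cdot\delta_i-\frac12\sum_i(\xi_i\cdot\sigma_i)|\delta_i|^2 .
\]
The first sum is a martingale with variance proxy $C\eta^2\|p\|^2/\beta$. When $\osc_N\sigma\le3\eta$, the second is bounded by $\sum_ip_i\min(|\delta_i|^2,3\eta|\delta_i|)$. This is a sum of independent terms, with mean at most $C\|p\|/\beta$ and the same variance proxy. This proves (a).

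Taking $\eta=1$ gives $\int e^{\ip\phi{\nabla\sigma}}d\rho\le e^{C\beta+C\|\phi\|^2/\beta}$ for all $\phi$. Let $U$ be an operator with $0\le U\le1$. Averaging over a Gaussian $\phi$ whose covariance is a small multiple of $\beta U$, we obtain
\[
\int e^{c\beta\ip{\nabla\sigma}{U\nabla\sigma}}d\rho\le e^{C\beta+C\tr U}.
\]
Now (b) follows with $U=\Pi_M+M^2(1-\Pi_M)(-\Delta)^{-1}$, whose trace is $O(M)$. \qed

\subsection{Proof of Proposition \ref{prop:lsi}.}
Let $K$ be a large integer, $M_*=4K$ and $\ell=K\lfloor N/M\rfloor$. In this proof $C$ is independent of $K$ and $\eta_0$, while $C'$ may depend on them. Let $\sigma$ have law $g^2\rho$, and put
\[
U=\frac\kappa{\ell^2}\sum_x\E|\sigma_{x+\ell}-\sigma_x|^2 .
\]
By the Riesz representation theorem, there is a field $B=B(\sigma)$ with
\[
\partial_Ag=M^2\ip AB+\ip{\nabla A}{\nabla B},\qquad\mathcal I_M(g)=M^2\|B\|^2+\|\nabla B\|^2 .
\]
Choose the origin so that $\E|\sigma_0-\sigma_{-\ell}|^2$ and $\int|\nabla B_{-1}|^2d\rho$ are both at most three times their averages over all origins.

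\emph{Step 1: opening the loop.} Put $\varrho=\eta_0\beta^{-1/2}$. Given $\sigma$, choose $z\in\Sp^m$ from a smooth radial density $\varphi(\sigma_0,\cdot)$, supported within distance $\varrho$ of $\sigma_0$ and with Fisher information at most $C'\beta$. Let $\Omega$ generate the shortest plane rotation with $e^\Omega\sigma_0=z$. With $\sigma_N=\sigma_0$, define
\[
\zeta_x=\exp\big((x-N+\ell)_+\,\Omega/\ell\big)\sigma_x,\qquad0\le x\le N .
\]
Then $\zeta_0=\sigma_0$ and $\zeta_N=z$, and the map $(\sigma,z)\mapsto\zeta$ preserves volume. The density of $\zeta$ with respect to the free chain is
\[
F=\mathcal Z^{-1}g(\sigma)^2\varphi\,e^W,\qquad W=2\kappa\sum_{y=N-\ell}^{N-1}\zeta_y\cdot(e^{-\Omega/\ell}-1)\zeta_{y+1}=2\kappa\sum_{y=N-\ell}^{N-1}\sigma_y\cdot(1-e^{\Omega/\ell})\sigma_{y+1}.
\]
The symmetry $\Omega\mapsto-\Omega$ gives $|\E W|\le C\kappa\varrho^2/\ell\le CM$. Also $\E\log\varphi\ge0$, and $\log\mathcal Z\le C\beta$ by \eqref{eq:kn}. Therefore
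\begin{equation}\label{eq:open}
\Ent(g^2)\le\mathcal K+C(M+\beta),\qquad\mathcal K=\E\log F<\infty .
\end{equation}

\emph{Step 2: one site at a time.} Let $\mathcal F_x$ be generated by $\zeta_0,\dots,\zeta_x$, and let $F_x$ be the density of these variables with respect to the free chain. By invariance, $F_0=1$. So $\mathcal K=\sum_{x=1}^N\mathcal K_x$, where $\mathcal K_x=\E\log(F_x/F_{x-1})\ge0$.

For small $\eta_0$, the spin $\zeta_x$ lies in the cap of radius $\pi/3$ about $\zeta_{x-1}$. This cap is convex, and on it the potential of $\sfk(\zeta_{x-1},\cdot)$ has Hessian at least $\kappa$. By the Bakry-\'Emery criterion \cite{BGL}, the kernel conditioned on the cap has logarithmic Sobolev constant at most $C/\kappa$. The complement of the cap has mass $O(e^{-c\kappa})$. Hence
\begin{equation}\label{eq:site}
\mathcal K\le\frac C\kappa\sum_{x=1}^N\E|\grad_x\log F_x|^2+C .
\end{equation}

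Let $A$ range over a fixed basis of antisymmetric matrices, and let $\partial_y$ be the derivative along $\dot\zeta_y=A\zeta_y$. For any weights $\phi_x=1,\phi_{x+1},\dots,\phi_N$, integration by parts in $\zeta_{x+1},\dots,\zeta_N$ gives
\begin{equation}\label{eq:ibp}
\partial_x\log F_x=\E\Big[\partial\log F+2\kappa\sum_{y=x}^{N-1}(\phi_y-\phi_{y+1})A\zeta_y\cdot\zeta_{y+1}\,\Big|\,\mathcal F_x\Big],\qquad\partial=\sum_{y\ge x}\phi_y\partial_y .
\end{equation}
Write $J_{x,x'}=\sum_{x\le y<x'}\zeta_y\wedge\zeta_{y+1}$.

For $x\le N-2\ell$, take $\phi_y=(1-(y-x)/\ell)_+$. Then $\partial\varphi=\partial W=0$, and the second term in \eqref{eq:ibp} is at most $C(\kappa/\ell)|J_{x,x+\ell}|$.

For $x>N-2\ell$, take $\phi_y=1$. The second term in \eqref{eq:ibp} vanishes, and $|\partial\Omega|\le C$. Expand $e^{-\Omega/\ell}-1$ to first order in $\Omega$. The remainder contributes $O(\kappa\varrho/\ell)$ to $\partial W$. The linear part pairs $\Omega$ with $J_{N-\ell,N}$, whose derivative is $[A,J_{x\vee(N-\ell),N}]+O(1)$. Thus
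\[
|\partial W|\le\frac{C\kappa}\ell\big(|J_{N-\ell,N}|+\varrho|J_{x\vee(N-\ell),N}|+\varrho\big).
\]

In both cases $\partial$ acts on $\sigma$ as some $\partial_{A'}$, where $A'$ is bounded and supported within $2\ell$ sites of $x$. The increments of $A'$ are $O(1/\ell)$, except across the bond $(x-1,x)$ and, in the second case, across the bond $(N-1,0)$. So
\[
|\partial g|\le C\sum_{|y-x|\le2\ell}\Big(\frac{M^2}N|B_y|+\frac1\ell|\nabla B_y|\Big)+C|\nabla B_{x-1}|+C\one_{x>N-2\ell}|\nabla B_{-1}| .
\]
Insert these bounds in \eqref{eq:site}, and use the Cauchy-Schwarz inequality and the choice of origin. We get
\begin{multline}\label{eq:Kbound}
\mathcal K\le\frac{C'}\beta\int\mathcal I_M(g)\,d\rho+C'M+\frac{C\kappa}{\ell^2}\sum_{x\le N-2\ell}\E|J_{x,x+\ell}|^2\\
+\frac{C\kappa}\ell\Big(\E|J_{N-\ell,N}|^2+\varrho^2\max_{x\ge N-\ell}\E|J_{x,N}|^2\Big).
\end{multline}

\emph{Step 3: the sums $J$.} Let $\delta_y=\zeta_{y+1}-\zeta_y$ and $v_y=\E[\delta_y|\mathcal F_y]$. The entropy inequality and the sub-Gaussian bound for $\sfk$ give
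\[
\kappa\,\E|\delta_y|^2\le C(1+\mathcal K_{y+1}),\qquad\kappa\,\E|v_y|^2\le C(\kappa^{-1}+\mathcal K_{y+1}).
\]
For $x\le x'\le x+\ell$,
\[
J_{x,x'}=\zeta_x\wedge\zeta_{x'}+\sum_{x\le y<x'}(\zeta_y-\zeta_x)\wedge\delta_y,
\]
and $|\zeta_y-\zeta_x|\le CK\eta_0$. Split $\delta_y$ into $v_y$ and a martingale difference. Since $\ell\le\kappa$, this gives
\[
\E|J_{x,x'}|^2\le C\,\E|\zeta_{x'}-\zeta_x|^2+C(K\eta_0)^2\frac\ell\kappa\Big(1+\sum_{x<y\le x'}\mathcal K_y\Big).
\]
We have $|\zeta_N-\zeta_{N-\ell}|\le|\sigma_0-\sigma_{-\ell}|+\varrho$ and $\kappa\varrho^2/\ell\le CM$. By the choice of origin, the terms of \eqref{eq:Kbound} that contain $J$ sum to at most $CU+C(K\eta_0)^2\mathcal K+C'M$.

\emph{Step 4: high frequencies.} By Parseval's identity,
\[
U\le\beta\,\E\|\nabla\Pi_M\sigma\|^2+CK^{-2}\beta M^2\,\E\|(1-\Pi_M)\sigma\|^2 .
\]
By the entropy inequality and Lemma \ref{lem:static}(b), the last term is at most $CK^{-2}(\Ent(g^2)+M+\beta)$. Choose $K$ large and then $\eta_0$ small. The terms $C(K\eta_0)^2\mathcal K$ and $CK^{-2}\Ent(g^2)$ are absorbed in \eqref{eq:Kbound} and \eqref{eq:open}, and the proposition follows. \qed

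\section{The limiting speed}

\begin{lemma}\label{lem:speed}
For $\mu>0$, the function $F(s)=\mu\,\sfa(\mu,s)/\sfb(\mu,s)$ is continuous and increasing on $[0,\infty)$. The function $s^2-F(s)$ is negative for $s<\sqrt{2\mu}$, and increases strictly from $0$ to $\infty$ on $[\sqrt{2\mu},\infty)$. We have $\sfc(\mu,0)=2\Phi(-\sqrt{\mu/2})$, and $\sfc(\mu,r)<1$ unless $\mu=r=0$.

Finally, if $0<\mu_n\to\mu_\infty<\infty$ and $(2\sfb-\sfa)(\mu_n,s_n)\to0$, then $\sfa(\mu_n,s_n)\to\sfc(\mu_\infty,0)$.
\end{lemma}

\begin{proof}
Let $\mathsf M(x)=\Phi(-x)/\Phi'(x)=\int_0^\infty e^{-xv-v^2/2}dv$. This function is strictly decreasing, while $x\mathsf M(x)=\int_0^\infty e^{-v-v^2/(2x^2)}dv$ is strictly increasing for $x>0$. Put $z=\mu/s$ and $y=s-z$. Then $\sfb=\Phi'(z)\mathsf M(y)$ and $\sfa-\sfb=\Phi'(z)\mathsf M(z)$, so
\[
F=\mu\Big(1+\frac{\mathsf M(z)}{\mathsf M(y)}\Big),\qquad s^2-F=\frac s{\mathsf M(y)}\big(y\mathsf M(y)-z\mathsf M(z)\big).
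\]
As $s$ increases, $z$ decreases and $y$ increases, and $y=z$ exactly when $s^2=2\mu$. This proves the monotonicity claims and the formula for $\sfc(\mu,0)$. At the solution of \eqref{eq:self} we have $y\ge z>0$, so $2\sfb\le2\Phi(-z)<1$. Also $\sfc(0,r)=\mathsf M(\sqrt r)/\mathsf M(0)<1$ for $r>0$.

For the last claim, note that $2\sfb-\sfa=\Phi'(z)(\mathsf M(y)-\mathsf M(z))$. Pass to a subsequence with $s_n\to s\in[0,\infty]$. If $\mu_\infty>0$, the limit of $2\sfb-\sfa$ is $e^{-\mu_\infty}$ for $s=0$ and $-1/2$ for $s=\infty$. Otherwise it vanishes only at $s^2=2\mu_\infty$. If $\mu_\infty=0$, the limit is negative for $s>0$. So $s=0$, and then $\sfa\to1$.
\end{proof}

\end{document}
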